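\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Thick points and multiplicative chaos: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Junnila, Lambert and Webb showed that, in the whole subcritical phase, the normalized volume measure on the thick points of an asymptotically Gaussian log-correlated field is close in $L^1$ to the normalized exponential of the field. We give a short proof of this theorem which dispenses with one of its three assumptions. Once the level is smoothed, both measures are averages of the same complex exponentials, and a single moment estimate suffices. The same smoothing yields the Fyodorov--Keating conjecture on thick points of the CUE characteristic polynomial with no further Riemann--Hilbert analysis, and extends it to all circular $\beta$-ensembles.
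\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $\Omega$ be an open subset of $\R^d$ or a $d$-dimensional Riemannian manifold, with distance $|x-y|$ and volume $dx$. A log-correlated field on $\Omega$ is a centered Gaussian generalized function $\X$ with covariance
\begin{equation}\label{cov}
C_\X(x,y)=-\log|x-y|+h(x,y),\qquad h\text{ continuous}.
\end{equation}
The free field on $\T=\R/2\pi\Z$ is the case $h=0$; on $\T$, we write $|x-y|$ for $|e^{ix}-e^{iy}|$.

Let $\X_N$ be a random function approximating $\X$ at scale $1/N$. Given $\gamma\in(0,\sqrt{2d})$ and a continuous $g:\Omega\to\R$, consider the random measures
\begin{equation}\label{measures}
\mu_N(dx)=\frac{e^{\gamma\X_N(x)}}{\E e^{\gamma\X_N(x)}}\,dx,\qquad
\nu_N(dx)=\frac{\1\{\X_N(x)\ge\gamma\log N+g(x)\}}{\P(\X_N(x)\ge\gamma\log N)}\,dx .
\end{equation}
In many models $\mu_N$ is known to converge to the Gaussian multiplicative chaos $\mu_{\X,\gamma}$, which we normalize to have mean $dx$; see \cite{Ber,LOS,NSW,LN}. The measure $\nu_N$ describes the $\gamma$-\emph{thick points} of $\X_N$. Its analogues were first understood in models with a branching or Markov structure, such as the branching random walk \cite{Big} and the discrete Gaussian free field \cite{BL}. For random matrices, the question was raised in the following form.

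\begin{conjecture}[Fyodorov and Keating \cite{FK}]\label{con:fk}
Let $p_N(x)=\det(I-e^{-ix}U_N)$, where $U_N$ is a Haar distributed $N\times N$ unitary matrix (the CUE). For $0<s<1$,
\[
\frac{2s\,G(1+2s)\,\Gamma(1-s^2)}{G(1+s)^2}\,N^{s^2}\sqrt{\pi\log N}\int_\T\1\{|p_N(x)|>N^s\}\frac{dx}{2\pi}
\]
converges in distribution to $\mathcal E^{-s^2}$. Here $G$ is the Barnes function and $\mathcal E$ is a standard exponential variable.
\end{conjecture}

Junnila, Lambert and Webb \cite{JLW} deduced this from a general theorem: if the exponential moments of $\X_N$ have Gaussian-type asymptotics, then $\nu_N-e^{-\gamma g}\mu_N\to0$. They expand a truncated second moment into three terms and treat each one in three ranges of distance, using local limit theorems under a series of tilted measures. Their two-dimensional local limit theorem needs moments whose exponents have imaginary parts growing with $N$. For the CUE, the required moments come from a Riemann--Hilbert analysis. We know of no other proof of their theorem.

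The aim of this article is to show that the local limit theorems under tilted measures can all be avoided. Before taking any second moment, we replace the sharp level in \eqref{measures} by a function with compactly supported Fourier transform. By positivity, the error is controlled by a \emph{first} moment. The smoothed density is an average of the exponentials $e^{(\gamma+it)\X_N}$ over a bounded range of $t$, so its moments can be read off from the hypothesis. What remains is one application of dominated convergence.

The tools have well-known sources. Squeezing between band-limited functions is a classical route to local limit theorems \cite{Sto}, \cite[Chapter 10]{Bre}. Such functions also appear in \cite[Section 3.2 and Appendix A]{JLW}, inside the two-point estimates. Biggins \cite{Big} studied the level sets of branching random walks through complex exponentials and Fourier inversion. The truncation is Berestycki's \cite{Ber}, in the form adapted to non-Gaussian fields in \cite{LOS,NSW,JLW}.

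\subsection{Main results}
We state the two applications first; the general result is Theorem~\ref{thm:main}. For $\beta>0$, the circular $\beta$-ensemble is the law on $\T^N$ with density proportional to $\prod_{j<k}|e^{i\vartheta_j}-e^{i\vartheta_k}|^\beta$. We set $p_N(x)=\prod_j(1-e^{i(\vartheta_j-x)})$. The CUE corresponds to $\beta=2$.

\begin{theorem}\label{thm:cue}
Let $\beta>0$, $\X_N=\sqrt\beta\log|p_N|$, $\gamma\in(0,\sqrt2)$ and $g\in\mathcal C(\T)$. Then $\nu_N$ converges in distribution, for the weak topology, to $e^{-\gamma g}\mu_{\X,\gamma}$, where $\X$ is the free field on $\T$.
\end{theorem}

For $\beta=2$ this is \cite[Theorem 1.2]{JLW}. For other $\beta$ it seems to be new.

\begin{corollary}\label{cor:fk}
For every $\beta>0$ and $g=0$, the variable $\Gamma(1-\gamma^2/2)\,\nu_N(\T)/2\pi$ converges in distribution to $\mathcal E^{-\gamma^2/2}$. In particular, Conjecture~\ref{con:fk} holds.
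\end{corollary}

We also recover \cite[Theorem 1.4]{JLW}.

\begin{theorem}\label{thm:gauss}
Let $\Omega\subset\R^d$ be open, let $\rho$ be a continuous, compactly supported probability density, and put $\rho_\delta=\delta^{-d}\rho(\cdot/\delta)$ and $\X_N=\rho_{1/N}*\X$. For $\gamma\in(0,\sqrt{2d})$ and $g\in\mathcal C(\Omega)$, the measure $\nu_N$ converges in probability, for the vague topology, to $e^{-\gamma g}\mu_{\X,\gamma}$.
\end{theorem}

\subsection{Notation and general assumptions}
Let $\rho_{\delta,z}$ be smoothing kernels at scale $\delta$ around $z\in\Omega$. The covariances of the smoothed Gaussian field are
\[
C_{\X,\delta}(z,x)=\int C_\X(u,x)\rho_{\delta,z}(u)\,du,\qquad
C_{\X,\delta,\epsilon}(z,x)=\iint C_\X(u,v)\rho_{\delta,z}(u)\rho_{\epsilon,x}(v)\,du\,dv .
\]
For each $N$ we are given jointly measurable real fields $\X_N$ and $\X_{N,\delta}$ on a common probability space, which may depend on $N$. In \cite{JLW} one takes $\X_{N,\delta}(z)=\int\X_N\rho_{\delta,z}$, but this relation will play no role. We write
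\[
n=\log N,\qquad M_\zeta(x)=e^{\zeta\X_N(x)-\zeta^2n/2},\qquad
\mathcal D=\{\zeta\in\C:0\le\Re\zeta\le\sqrt{2d}\}.
\]

\begin{assumption}\label{ass:cov}
For each compact $K\subset\Omega$ there is $c_K\in(0,1]$ such that both $C_{\X,\delta}(z,x)$ and $C_{\X,\delta,\epsilon}(z,x)$ equal $-\log(|x-z|\vee\delta)+O(1)$, uniformly for $x,z\in K$ and $0<\epsilon\le\delta\le c_K$.
\end{assumption}

\begin{assumption}\label{ass:mom}
There is a continuous $\Psi:\mathcal D\times\Omega\to\C$, positive for real $\zeta$, with the following property. For every compact $K$, small $\eta>0$, $R>0$, $q\ge0$ and $\xi\in\R^q$, as $N\to\infty$,
\begin{equation}\label{mom}
\E\Big[M_{\zeta_1}(x_1)M_{\zeta_2}(x_2)\,e^{\sum_{j=1}^q\xi_j\X_{N,\delta_j}(z_j)}\Big]
=\big(\Psi(\zeta_1,x_1)\Psi(\zeta_2,x_2)+o(1)\big)\,e^{\mathcal Q},
\end{equation}
where
\[
\mathcal Q=\zeta_1\zeta_2C_\X(x_1,x_2)+\sum_{i,j}\zeta_i\xi_jC_{\X,\delta_j}(z_j,x_i)+\frac12\sum_{j,k}\xi_j\xi_kC_{\X,\delta_j,\delta_k}(z_j,z_k).
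\]
The error is uniform for $\zeta_i\in\mathcal D$ with $|\Im\zeta_i|\le R$, for $x_i,z_j\in K$ with $|x_1-x_2|\ge N^{\eta-1}$, and for $\delta_j\in[N^{\eta-1},c_K]$.
\end{assumption}

Taking $\zeta_1=\zeta_2=0$ and $q=0$ shows that $\Psi(0,\cdot)=1$. Thus the case $\zeta_2=0$ of \eqref{mom} is a one-point estimate in which $x_2$ does not appear.

\subsection{General result}

\begin{theorem}\label{thm:main}
Let $\gamma\in(0,\sqrt{2d})$ and $g\in\mathcal C(\Omega)$. Under Assumptions~\ref{ass:cov} and~\ref{ass:mom}, for every bounded measurable $f$ with compact support,
\begin{equation}\label{goal}
\lim_{N\to\infty}\E\big|\nu_N(f)-\mu_N(e^{-\gamma g}f)\big|=0 .
\end{equation}
\end{theorem}

This contains the main theorem of \cite{JLW}, which is Theorem 1.8 there. Indeed, Assumption~\ref{ass:cov} is their Assumption 1.5, and Assumption~\ref{ass:mom} is their Assumption 1.6(2) with the error written additively. We do not need the analyticity in their Assumption 1.6(1). Nor do we need their Assumption 1.7, which concerns unbounded $\Im\zeta_i$ and the growth of $\Psi$.

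The proof of Theorem~\ref{thm:main} uses only textbook facts. To identify the limits in Theorems~\ref{thm:cue} and~\ref{thm:gauss} we rely, as \cite{JLW} does, on the known convergence of $\mu_N$.

\subsection{Organization of the paper}
Section~\ref{sec:steps} derives Theorem~\ref{thm:main} from two propositions, which are proved in Section~\ref{sec:proofs}. Section~\ref{sec:gauss} treats Gaussian fields. Section~\ref{sec:cue} treats the circular ensembles, and uses only Step 1 of the general argument.

\section{Main steps of the proof of Theorem~\ref{thm:main}}\label{sec:steps}

\subsection{Notation}
Fix $\gamma$, $g$ and a compact set $K\subset\Omega$. Spatial integrals are over $K$, and $N$ is large. Constants $C$ do not depend on $N$, on points of $K$ or on scales, unless a subscript says so.

We call $\phi:\R\to\R$ \emph{band-limited} if it is continuous and integrable and $\widehat\phi(t)=\int\phi(u)e^{-itu}du$ has compact support. Such a function is bounded. For any bounded $\phi$, put
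\[
Y(x)=\X_N(x)-\gamma n-g(x),\qquad W_\phi(x)=\sqrt{2\pi n}\;\phi(Y(x))\,M_\gamma(x).
\]
The map $\phi\mapsto W_\phi$ is linear and preserves order. The function $\chi(u)=\gamma e^{-\gamma u}\1\{u\ge0\}$, which has integral one, gives the thick points:
\begin{equation}\label{Wchi}
W_\chi(x)=\gamma\sqrt{2\pi n}\,N^{\gamma^2/2}e^{\gamma g(x)}\,\1\{Y(x)\ge0\}.
\end{equation}
On the other hand, $e^{itY}M_\gamma=e^{-itg}e^{-nt^2/2}M_{\gamma+it}$. So for band-limited $\phi$, Fourier inversion gives
\begin{equation}\label{fourier}
W_\phi(x)=\int_\R e^{-itg(x)}M_{\gamma+it}(x)\,\widehat\phi(t)\,\omega_n(dt),
\end{equation}
where $\omega_n$ is the centered Gaussian law of variance $1/n$.

\subsection{Step 1, Smoothing the level}

\begin{proposition}\label{prop:smooth}
Suppose that the following two conditions hold.
\begin{itemize}
\item[(A)] $\E M_{\gamma+it}(x)$ converges, uniformly on compact subsets of $\R\times K$, to a continuous function $\Psi(\gamma+it,x)$ with $\Psi(\gamma,x)>0$.
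\item[(B)] $\E\big|\int f\,(W_\phi-M_\gamma)\big|\to0$ for every bounded measurable $f:K\to\R$ and every band-limited probability density $\phi$.
\end{itemize}
Then \eqref{goal} holds for every bounded measurable $f$ supported in $K$. Moreover, uniformly on $K$,
\begin{equation}\label{tail}
\pi_N(x):=\gamma\sqrt{2\pi n}\,N^{\gamma^2/2}\,\P(\X_N(x)\ge\gamma n)\to\Psi(\gamma,x).
\end{equation}
\end{proposition}

Condition (A) is part of Assumption~\ref{ass:mom}, so our task is to check (B). Fix a band-limited probability density $\phi$ and set
\[
D=W_\phi-M_\gamma,\qquad S=W_\phi+M_\gamma,\qquad\text{so that}\qquad |D|\le S\le C\sqrt n\,M_\gamma .
\]

\subsection{Step 2, Moments}
Since $\gamma^2/2<d$, we can choose $\theta<d$ and a small $\eta\in(0,1)$ with
\begin{equation}\label{eta}
\gamma+\eta\le\sqrt{2d},\qquad \gamma^2/2+\gamma\eta<(1-\eta)\theta .
\end{equation}
Write $\X^k=\X_{N,e^{-k}}$ and $L_N=\lfloor(1-\eta)n\rfloor$. Fix an integer $\ell$ so large that $e^{-\ell}\le c_K$ and $C_{\X,\delta,\delta}(x,x)>0$ for all $x\in K$ and $\delta\le e^{-\ell}$. For $L\ge\ell$, define the barrier
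\[
B_L(x)=\1\{\X^k(x)\le(\gamma+\eta)k\text{ for all integers }k\text{ with }\ell\le k<L\}.
\]
In particular $B_\ell=1$. The next proposition says that $W_\phi$ behaves like $M_\gamma$ in all the moments that we need.

\begin{proposition}\label{prop:mom}
Fix $\xi\in\R$. Let $\ell\le k\le L_N$, and let $x,y\in K$ satisfy $r:=-\log|x-y|\le(1-\eta)n$. Then
\begin{align}
\E\big[S(x)e^{\xi\X^k(x)}\big]&\le Ce^{(\gamma\xi+\xi^2/2)k},\label{one}\\
\E\big[S(x)S(y)e^{\xi\X^k(x)}\big]&\le Ce^{(\gamma\xi+\xi^2/2)k+\gamma^2r+\gamma\xi(k\wedge r)},\label{two}
\end{align}
with $C$ independent of $\ell$. Moreover, for fixed $x\ne y$ and fixed $L>\ell$,
\begin{equation}\label{limit}
\lim_{N\to\infty}\E\big[B_L(x)B_L(y)D(x)D(y)\big]=0 .
\end{equation}
\end{proposition}

\subsection{Step 3, Truncation and dominated convergence}
Let
\[
B(x)=B_{L_N+1}(x)\,\1\{\X_N(x)\le(\gamma+\eta)n\},\qquad
\Theta_N(x,y)=\E\big[B(x)B(y)D(x)D(y)\big].
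\]

\emph{The cost of the barrier.} For $\ell\le L\le L_N$,
\[
0\le B_L-B\le\sum_{k=L}^{L_N}e^{\eta\X^k-\eta(\gamma+\eta)k}+e^{\eta\X_N-\eta(\gamma+\eta)n}.
\]
To the sum we apply \eqref{one} or \eqref{two} with $\xi=\eta$. The last term, multiplied by $S$, is at most $C\sqrt n\,N^{-\eta^2/2}M_{\gamma+\eta}$, so by \eqref{mom} it contributes $o(1)$. Thus, for fixed $L$,
\begin{align}
\E\big[S(x)(1-B(x))\big]&\le Ce^{-\eta^2\ell/2}+o(1)&&\text{uniformly on }K,\label{cost1}\\
\E\big[S(x)S(y)(B_L(x)-B(x))\big]&\le C_{x,y}\,e^{-\eta^2L/2}+o(1)&&\text{for fixed }x\ne y.\label{cost2}
\end{align}

\emph{Pointwise convergence.} Fix $x\neq y$. We have $0\le B_L(x)B_L(y)-B(x)B(y)\le(B_L-B)(x)+(B_L-B)(y)$. Hence \eqref{limit} and \eqref{cost2} give $\limsup_N|\Theta_N(x,y)|\le C_{x,y}e^{-\eta^2L/2}$ for every $L>\ell$. So $\Theta_N(x,y)\to0$.

\smallskip
\emph{Domination.} With $r=-\log|x-y|$, we claim that
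\[
|\Theta_N(x,y)|\le\E[B(x)S(x)S(y)]\le C_\ell\,e^{\theta r}=C_\ell\,|x-y|^{-\theta}.
\]
\begin{itemize}
\item If $r<\ell$, use \eqref{two} with $\xi=0$, recalling that $r$ is bounded below on $K^2$.
\item If $\ell\le r\le(1-\eta)n$, take $k=\lfloor r\rfloor$. Then $B(x)\le e^{-\gamma\X^k(x)+\gamma(\gamma+\eta)k}$, and \eqref{two} with $\xi=-\gamma$ gives the bound $Ce^{(\gamma^2/2+\gamma\eta)r}$.
\item If $r>(1-\eta)n$, use the deterministic bound $B(x)S(x)\le C\sqrt n\,e^{(\gamma^2/2+\gamma\eta)n}$ together with $\E S(y)\le C$.
\end{itemize}
In the last two cases the claim follows from \eqref{eta}.

\smallskip
\emph{Conclusion.} As $\theta<d$, dominated convergence gives $\iint|\Theta_N|\to0$. By the Cauchy--Schwarz inequality and \eqref{cost1},
\[
\E\Big|\int fD\Big|\le\|f\|_\infty\Big(\iint|\Theta_N|\Big)^{1/2}+\|f\|_\infty\int\E[S(1-B)]\le C\|f\|_\infty e^{-\eta^2\ell/2}+o(1).
\]
Letting $N\to\infty$ and then $\ell\to\infty$ proves (B), and hence Theorem~\ref{thm:main}. \qed

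\section{Proofs of the two propositions}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:smooth}}
We first recall why, for each $\epsilon>0$, there are band-limited functions $\phi^\pm$ with
\begin{equation}\label{sandwich}
\phi^-\le\chi\le\phi^+,\qquad\int(\phi^+-\phi^-)\le7\epsilon .
\end{equation}
Let $J(u)=\sin^2u/(\pi u^2)$ and $p(u)=J(u)+J(u+1)$. Both are band-limited, $\int J=1$, and $p(u)\ge c/(1+u^2)$ for some $c>0$. For $\psi\in\mathcal C_c(\R)$, the band-limited function $\psi_A=\psi*(AJ(A\,\cdot))$ tends to $\psi$ uniformly as $A\to\infty$, and it is $O(A^{-1}u^{-2})$ outside a fixed interval. So $|\psi_A-\psi|\le\epsilon p$ for large $A$. Now choose $\psi^\pm\in\mathcal C_c(\R)$ with $\psi^-\le\chi\le\psi^++\epsilon p$ and $\int(\psi^+-\psi^-)\le\epsilon$. Then $\phi^-=\psi^-_A-\epsilon p$ and $\phi^+=\psi^+_A+2\epsilon p$ satisfy \eqref{sandwich}.

By \eqref{fourier} and (A), every band-limited $\phi$ satisfies
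\begin{equation}\label{mean}
\E W_\phi(x)\to\Psi(\gamma,x)\int\phi\qquad\text{uniformly on }K.
\end{equation}
By \eqref{sandwich}, this also holds for $\phi=\chi$. The argument applies to any $g$, and for $g=0$ it yields \eqref{tail}.

Next put $\lambda=\int\phi^+\in[1,1+7\epsilon]$ and write
\[
W_\chi-M_\gamma=\lambda\,(W_{\phi^+/\lambda}-M_\gamma)+(\lambda-1)M_\gamma-W_{\phi^+-\chi}.
\]
Condition (B) applies to the first term. Both $(\lambda-1)M_\gamma$ and $W_{\phi^+-\chi}$ are nonnegative, with means at most $C\epsilon+o(1)$. Therefore
\begin{equation}\label{sharp}
\E\Big|\int f\,(W_\chi-M_\gamma)\Big|\to0\qquad\text{for every bounded measurable }f.
\end{equation}
By \eqref{Wchi}, the densities of $\nu_N$ and $\mu_N$ are $e^{-\gamma g}W_\chi/\pi_N$ and $M_\gamma/\E M_\gamma$. The numerators are nonnegative with bounded means, and both denominators tend uniformly to $\Psi(\gamma,\cdot)>0$. So \eqref{goal} follows from \eqref{sharp} applied to $fe^{-\gamma g}/\Psi(\gamma,\cdot)$. \qed

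\subsection{Proof of Proposition~\ref{prop:mom}}
Let $w_0=M_\gamma$ and $w_1=W_\phi$. By \eqref{fourier},
\[
w_a(x)=\int e^{-itg(x)}M_{\gamma+it}(x)\,m_a(dt),\qquad m_0=\delta_0,\quad m_1=\widehat\phi\,\omega_n .
\]
Both measures are supported in a fixed interval $[-R,R]$, and $|m_1|\le\omega_n$. Let $\Xi=\sum_j\xi_j\X_{N,\delta_j}(z_j)$, and let $\mathcal Q(s,t)$ be the exponent in \eqref{mom} for $(\zeta_1,\zeta_2)=(\gamma+is,\gamma+it)$ and $(x_1,x_2)=(x,y)$. Then
\begin{equation}\label{master}
\E\big[w_a(x)w_b(y)e^\Xi\big]=\iint e^{-isg(x)-itg(y)}\big(\Psi(\gamma+is,x)\Psi(\gamma+it,y)+o(1)\big)e^{\mathcal Q(s,t)}m_a(ds)m_b(dt).
\end{equation}

Since $|C_\X(x,y)|\le(1-\eta)n+C$, we have on $[-R,R]^2$
\[
\Re\mathcal Q(s,t)=\mathcal Q(0,0)-st\,C_\X(x,y)\le\mathcal Q(0,0)+(1-\eta)n\,\frac{s^2+t^2}2+C .
\]
Also $\int e^{(1-\eta)nt^2/2}|m_a|(dt)\le\eta^{-1/2}$. So \eqref{master} is at most $Ce^{\mathcal Q(0,0)}$. For $\Xi=\xi\X^k(x)$, Assumption~\ref{ass:cov} gives
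\[
\mathcal Q(0,0)=\gamma^2r+\gamma\xi(k+k\wedge r)+\xi^2k/2+O(1).
\]
Summing over $a,b$ proves \eqref{two}. The same computation with $\zeta_2=0$, where $\Re\mathcal Q$ does not depend on $s$, proves \eqref{one}.

For \eqref{limit}, take $\Xi=\xi\cdot V$ with $V=(\X^k(x),\X^k(y))_{\ell\le k<L}$ and $\xi\in\R^{2(L-\ell)}$. Now $\mathcal Q$ does not depend on $N$. Since $\omega_n\to\delta_0$ and $\widehat\phi(0)=1$, the right side of \eqref{master} tends to $\Psi(\gamma,x)\Psi(\gamma,y)e^{\mathcal Q(0,0)}$ for all $a,b$. As a function of $\xi$, this is the Laplace transform of a positive multiple of a Gaussian law. By the continuity theorem for Laplace transforms, the four positive measures $\E[w_a(x)w_b(y)\1\{V\in\cdot\}]$ converge weakly to this same limit. By the choice of $\ell$, each coordinate of the Gaussian law has positive variance, so the boundary of the orthant defining $B_L(x)B_L(y)$ is a null set. Hence $\lim_N\E[B_L(x)B_L(y)w_a(x)w_b(y)]$ exists and does not depend on $(a,b)$. As $D=w_1-w_0$, this is \eqref{limit}. \qed

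\section{Verification of the assumptions for Gaussian fields}\label{sec:gauss}

In the setting of Theorem~\ref{thm:gauss}, take $\X_{N,\delta}=\rho_\delta*\X$. Let $U,U'$ be independent with density $\rho$, and let $\Lambda(v)=-\E\log|v-U|$. This function is continuous, and $\Lambda(v)+\log|v|\to0$ at infinity. So it is uniformly continuous and equals $-\log(|v|\vee1)+O(1)$. With the convention $C_{\X,\delta,0}=C_{\X,\delta}$, we have for $x,z\in K$ and $0\le\epsilon\le\delta$ with $\delta$ small,
\[
C_{\X,\delta,\epsilon}(z,x)=-\log\delta+\E\Lambda\Big(\frac{z-x+\epsilon U'}{\delta}\Big)+\E h(z-\delta U,x-\epsilon U').
\]
This gives Assumption~\ref{ass:cov}. With $\epsilon=1/N$ it also gives, uniformly on $K$ as $N\to\infty$,
\begin{align*}
C_{\X,\delta,\epsilon}(z,x)-C_{\X,\delta}(z,x)&\to0&&\text{for }\delta\ge N^{\eta-1},\\
C_{\X,\epsilon,\epsilon}(x,y)-C_\X(x,y)&\to0&&\text{for }|x-y|\ge N^{\eta-1},\\
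C_{\X,\epsilon,\epsilon}(x,x)-n&\to\sigma(x):=\E\Lambda(U')+h(x,x).
\end{align*}
The formula for the Laplace transform of a Gaussian vector now yields Assumption~\ref{ass:mom} with $\Psi(\zeta,x)=e^{\zeta^2\sigma(x)/2}$. By \cite[Theorem 1.1]{Ber}, $\mu_N\to\mu_{\X,\gamma}$ vaguely in probability for $\gamma<\sqrt{2d}$. So Theorem~\ref{thm:gauss} follows from Theorem~\ref{thm:main}. \qed

\section{The characteristic polynomial of the circular ensembles}\label{sec:cue}

Here we check conditions (A) and (B) directly, with $K=\T$. This is easier than checking Assumption~\ref{ass:mom}: the Toeplitz asymptotics of \cite[Section 5]{JLW} are neither used nor reproved.

Two ideas in this section are borrowed. The Fourier expansion in the last Verblunsky coefficient is taken from Lambert and Najnudel \cite{LN}. Decorrelation through the rotation of the Pr\"ufer phases is familiar from \cite{Kil}, and is developed into Fisher--Hartwig asymptotics in \cite{CMNN}. We only need a crude form of it, which we prove.

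\subsection{The Szeg\H{o} recursion and condition (A)}
Let $\alpha_1,\alpha_2,\dots$ be independent rotation invariant variables in the unit disc, with $\P(|\alpha_j|^2>s)=(1-s)^{\beta j/2}$. Let $u$ be uniform on the unit circle and independent of them. We write $\E_k$ for the expectation given $\alpha_1,\dots,\alpha_k$. Define $\Phi_0=1$ and
\[
\Phi_j(x)=\Phi_{j-1}(x)\big(1-\alpha_jb_{j-1}(x)\big),\qquad b_j(x)=e^{i(j+1)x}\,\overline{\Phi_j(x)}\big/\Phi_j(x).
\]
By the theorem of Killip and Nenciu \cite{KN} (see \cite[Section 1.2]{LN} for this formulation), the process $|p_N|$ can be realized as
\begin{equation}\label{KN}
|p_N(x)|=|\Phi_{N-1}(x)|\,|1-ub_{N-1}(x)|,\qquad x\in\T.
\end{equation}

We have $\E|\alpha_j|^2=2/(\beta j)+O(j^{-2})$ and $\E|\alpha_j|^4=O(j^{-2})$. Let $T\ge1$. Suppose that $H=O(1)$ on the disc, and that its derivatives of order $p\le4$ are $O(T^p)$ on $\{|z|\le1/2\}$. Taylor's formula and rotation invariance give
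\begin{equation}\label{taylor}
\E H(\alpha_j)=H(0)+O(T^2/j),\qquad
\E H(\alpha_j)=H(0)+\frac{2}{\beta j}\,\partial\bar\partial H(0)+O(T^4/j^2).
\end{equation}
In particular, locally uniformly for $\Re\zeta\ge0$,
\begin{equation}\label{product}
\E|\Phi_k(x)|^{\sqrt\beta\zeta}=\prod_{j\le k}\E|1-\alpha_j|^{\sqrt\beta\zeta}=\prod_{j\le k}\Big(1+\frac{\zeta^2}{2j}+O(j^{-2})\Big).
\end{equation}
After division by $k^{\zeta^2/2}$, this converges locally uniformly to a continuous function which is positive for real $\zeta$. The last factor in \eqref{KN} multiplies the limit by $\E|1-u|^{\sqrt\beta\zeta}$. Thus (A) holds.

Put $\kappa=\gamma\sqrt\beta$, $c_j=\E|1-\alpha_j|^\kappa$, $\Pi_k=c_1\cdots c_k$ and $Z_k=|\Phi_k|^\kappa/\Pi_k$. For each $x$, $Z_k(x)$ is a martingale of mean one. By \eqref{product},
\begin{equation}\label{Zmom}
\Pi_k\asymp k^{\gamma^2/2},\qquad\E Z_k(x)^{1+s}\le Ck^{s(1+s)\gamma^2/2}\quad(0\le s\le1).
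\end{equation}

\subsection{Decorrelation}
Fix $R>0$. For $|t|\le R$ and $m\in\Z$, put $T=1+|m|$, $a=\sqrt\beta(\gamma+it)/2$ and
\[
F(z)=(1-z)^{a-m}(1-\bar z)^{a+m},\qquad
P_k=P_k^{t,m}=\prod_{j\le k}\frac{F(\alpha_jb_{j-1})}{c_j}=\frac{|\Phi_k|^{2a}}{\Pi_k}\Big(\frac{\overline{\Phi_k}}{\Phi_k}\Big)^m .
\]
Constants below do not depend on $t$ or $m$. Since $|F(z)|=|1-z|^\kappa$, we have $|P_k|=Z_k$. For $k\le l$,
\[
\E_kP_l=r_{k,l}P_k,\qquad r_{k,l}=\prod_{k<j\le l}r_j,\qquad r_j=\frac{\E F(\alpha_j)}{c_j},\qquad|r_j|\le1 .
\]
The expansions \eqref{taylor} apply to $F$, and $\partial\bar\partial F(0)=a^2-m^2$. Hence
\begin{equation}\label{rj}
|r_j|^2=c_j^{-2}\Big(1+\frac{4\Re(a^2-m^2)}{\beta j}\Big)+O\Big(\frac{T^4}{j^2}\Big)=1-\frac{t^2+4m^2/\beta}{j}+O\Big(\frac{T^4}{j^2}\Big).
\end{equation}

\begin{lemma}\label{lem:cov}
Let $1\le k\le l\le2k$ and $\Delta=P_l-r_{k,l}P_k$. For $x\ne y$,
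\[
\big|\E_k\big[\Delta(x)\overline{\Delta(y)}\big]\big|\le CT^4Z_k(x)Z_k(y)\min\Big(1,\frac1{k|x-y|}\Big).
\]
\end{lemma}

\begin{proof}
For $k\le j\le 2k$, let
\[
Q_j=\frac{P_j(x)\overline{P_j(y)}}{P_k(x)\overline{P_k(y)}},\qquad U_j=b_j(x)\overline{b_j(y)},\qquad q_j=\E_kQ_j,\qquad v_j^\pm=\E_k\big[Q_jU_j^{\pm1}\big].
\]
The quantity to be bounded equals $Z_k(x)Z_k(y)\,\big|q_l-|r_{k,l}|^2\big|$. By \eqref{taylor} with $T=1$, we have $\E_{j-1}|Q_j|\le(1+C/j)|Q_{j-1}|$. So $\E_k|Q_j|\le C$, which gives the first bound in the minimum.

For the second, note that $Q_j=Q_{j-1}c_j^{-2}H(\alpha_j)$, where $H(z)=F(zb_{j-1}(x))\overline{F(zb_{j-1}(y))}$ and
\[
\partial\bar\partial H(0)=2\Re(a^2-m^2)+|a-m|^2U_{j-1}+|a+m|^2U_{j-1}^{-1}.
\]
Likewise, $Q_jU_j^{\pm1}=e^{\pm i(x-y)}Q_{j-1}U_{j-1}^{\pm1}c_j^{-2}H^\pm(\alpha_j)$, where $H^\pm$ is $H$ with $m$ replaced by $m\pm1$. So \eqref{taylor} and \eqref{rj} give
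\begin{align}
q_j&=|r_j|^2q_{j-1}+\frac2{\beta j}\big(|a-m|^2v_{j-1}^++|a+m|^2v_{j-1}^-\big)+O(T^4/k^2),\label{qrec}\\
v_j^\pm&=e^{\pm i(x-y)}v_{j-1}^\pm+O(T^2/k).\label{vrec}
\end{align}
Summing \eqref{vrec} over $k<j\le j'$, for any $j'\le2k$, we find
\[
\big(e^{\pm i(x-y)}-1\big)\sum_{k<j\le j'}v_{j-1}^\pm=v_{j'}^\pm-v_k^\pm+O(T^2)=O(T^2).
\]
Thus these partial sums are $O(T^2/|x-y|)$. Solving \eqref{qrec} with $q_k=1$ gives
\[
q_l-|r_{k,l}|^2=\frac2\beta\sum_{k<j\le l}\frac{|r_{j,l}|^2}{j}\big(|a-m|^2v_{j-1}^++|a+m|^2v_{j-1}^-\big)+O(T^4/k).
\]
The sequence $j\mapsto|r_{j,l}|^2$ is nondecreasing with values in $[0,1]$. So the weights $|r_{j,l}|^2/j$ have supremum and total variation $O(1/k)$. Summation by parts bounds the right side by $CT^4/(k|x-y|)$.
\end{proof}

\begin{lemma}\label{lem:L1}
There is $\epsilon>0$ such that, for all $1\le k\le l$ and all measurable $f:\T\to\C$ with $|f|\le1$,
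\[
\E\Big|\int f\,(P_l-r_{k,l}P_k)\Big|\le CT^2k^{-\epsilon}.
\]
\end{lemma}

\begin{proof}
First let $l\le2k$. Choose $\theta<1$ and $s\in(0,1]$ with $(1+s)\gamma^2/2<\theta$. By Lemma~\ref{lem:cov} and $\E Z_k=1$,
\[
\E\Big|\int f\Delta\,\1\{Z_k\le k^\theta\}\Big|^2\le CT^4k^{\theta-1}\log(2k).
\]
Since $\E_k|\Delta|\le2Z_k$, the bound \eqref{Zmom} gives
\[
\E\int|\Delta|\,\1\{Z_k>k^\theta\}\le Ck^{-s\theta+s(1+s)\gamma^2/2}.
\]
Both exponents of $k$ are negative, which proves this case. For general $l$, put $k_i=\min(2^ik,l)$ and apply it to each term of
\[
P_l-r_{k,l}P_k=\sum_{i:\,k_i<l}r_{k_{i+1},l}\big(P_{k_{i+1}}-r_{k_i,k_{i+1}}P_{k_i}\big).\qedhere
\]
\end{proof}

\subsection{Verification of condition (B)}
Let $|f|\le1$, and let $\phi$ be a band-limited probability density with $\widehat\phi$ supported in $[-R,R]$. We use the classical Fourier series
\[
|1-w|^{2a}=\sum_{m\in\Z}\lambda_m(t)w^m\quad(|w|=1),\qquad\lambda_m(t)=\frac{(-1)^m\,\Gamma(1+2a)}{\Gamma(1+a+m)\Gamma(1+a-m)}.
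\]
From $\lambda_{-m}=\lambda_m$ and $(m+1+a)\lambda_{m+1}=(m-a)\lambda_m$ we get $|\lambda_m(t)|\le CT^{-1-\kappa}$. With $l=N-1$, formula \eqref{KN} gives
\begin{equation}\label{expand}
\int fe^{itY}M_\gamma=\tau_N(t)\sum_{m\in\Z}\lambda_m(t)u^m\int f(x)e^{imNx-itg(x)}P_l^{t,m}(x)\,dx,
\end{equation}
where $\tau_N(t)=e^{-it\gamma n}N^{-\gamma^2/2}\Pi_l$ is bounded.

Take $k=\lceil\exp(n^{1/4})\rceil$. The terms of \eqref{expand} with $|m|>n^{1/\kappa}$ have total $L^1$ norm $O(1/n)$, because $\E|P_l|=1$. For $|m|\le n^{1/\kappa}$, Lemma~\ref{lem:L1} lets us replace $P_l$ by $r_{k,l}P_k$, again at a total cost $O(1/n)$. In this range $T^4/k=O(1)$, so \eqref{rj} gives, for large $N$,
\[
|r_{k,l}|\le C\Big(\frac{k+1}N\Big)^{t^2/2+2m^2/\beta}\le Ce^{-n(t^2/4+m^2/\beta)} .
\]
Hence all the terms with $m\ne0$ together contribute $O(1/n)$.

For $m=0$ we have $P_k^{t,0}=Z_k\,(\Pi_kZ_k)^{it/\gamma}$. Since $|\log z|\le\log(z+1/z)$, Jensen's inequality for the probability measure $Z_k\,d\P$ gives $\E[Z_k|\log Z_k|]\le\log(\E Z_k^2+1)$. By \eqref{Zmom}, it follows that $\E|e^{-itg}P_k^{t,0}-Z_k|\le C|t|\log k$. Altogether, with the deterministic factor $\widetilde\tau_N(t)=\tau_N(t)\lambda_0(t)r_{k,l}$ taken at $m=0$,
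\[
\E\Big|\int fe^{itY}M_\gamma-\widetilde\tau_N(t)\int fZ_k\Big|\le\frac Cn+Cn^{1/4}|t|e^{-nt^2/4},\qquad|t|\le R.
\]
Now $W_\phi=\sqrt{n/2\pi}\int\widehat\phi(t)e^{itY}M_\gamma\,dt$, while $M_\gamma$ is the case $t=0$. So there are deterministic numbers $A_N$, independent of $f$, such that
\[
\E\Big|\int f\,(W_\phi-M_\gamma)-A_N\int fZ_k\Big|\le Cn^{-1/4}.
\]
Taking $f=1$ shows that $2\pi A_N=\int\E[W_\phi-M_\gamma]+o(1)$. This tends to zero by \eqref{mean}, whose proof used only (A). Since $\E|\int fZ_k|\le2\pi$, condition (B) follows. \qed

\subsection{Conclusion}
By Proposition~\ref{prop:smooth}, both \eqref{goal} and \eqref{tail} hold for every $\beta>0$ and $\gamma\in(0,\sqrt2)$. In this range $\mu_N$ converges in distribution to $\mu_{\X,\gamma}$ for the weak topology; see \cite{NSW} for $\beta=2$ and \cite[Theorem 1]{LN} for all $\beta$. So $\nu_N(f)$ converges in distribution to $\mu_{\X,\gamma}(e^{-\gamma g}f)$ for each continuous $f$. This proves Theorem~\ref{thm:cue}.

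By \cite[Theorem 1.1]{Rem}, the variable $\Gamma(1-\gamma^2/2)\mu_{\X,\gamma}(\T)/2\pi$ has the law of $\mathcal E^{-\gamma^2/2}$. This gives the first part of Corollary~\ref{cor:fk}. For $\beta=2$ and $\gamma=\sqrt2s$, the moment formula of Keating and Snaith \cite{KS} reads $\Psi(\gamma,x)=G(1+s)^2/G(1+2s)$. Then \eqref{tail} becomes
\[
\P\big(|p_N(x)|\ge N^s\big)\sim\frac{G(1+s)^2}{2s\,G(1+2s)}\,\frac{N^{-s^2}}{\sqrt{\pi\log N}} .
\]
Since the set $\{x:|p_N(x)|=N^s\}$ is finite, Conjecture~\ref{con:fk} follows. \qed

\end{document}
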